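\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\ltsr}{\mathrm{ltsr}}
\newcommand{\rtsr}{\mathrm{rtsr}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Stable rank of nest algebras]{A short proof of the stable rank dichotomy for nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davidson and Ji showed that the right topological stable rank of a nest
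algebra is $2$ or $\infty$, and determined which nests give which value.
We give a short, self-contained proof of their theorem.
The nest is cut each time its dimension doubles.
This shortens the longest chain of intervals of non-increasing dimension,
and a formula for a right inverse puts the pieces back together.
No reduction to a special order type is needed, and the deepest tool
is the polar decomposition of a matrix.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel \cite{R} introduced the left and right topological stable ranks
of a Banach algebra, and asked whether they always agree.
Davidson, Levene, Marcoux and Radjavi \cite{DLMR} found nest algebras for
which they do not.
Davidson and Ji \cite{DJ} went on to compute both ranks for every nest algebra.
The aim of this note is to prove their theorem directly.

Let $\fA$ be a unital algebra of operators on a Hilbert space $\H$.
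We write $\R_n(\fA) \subset \B(\H^{(n)},\H)$ and
$\C_n(\fA) \subset \B(\H,\H^{(n)})$ for the rows and columns of length $n$
with entries in $\fA$, with the operator norm.
A row $R$ is \textit{right invertible} if $RC=I$ for some $C \in \C_n(\fA)$.
The \textit{right topological stable rank} $\rtsr(\fA)$ is the smallest $n$
such that these rows are dense in $\R_n(\fA)$, or $\infty$ if there is no such $n$.
Left invertible columns define $\ltsr(\fA)$ in the same way.

For the algebra $\T(\N)$ of a nest $\N$, the answer depends on chains of the
following kind.
A \textit{wave} of length $q$ is a chain $N_0 < N_1 < \dots < N_q$ in $\N$ such that
\[
 \dim(N_j \ominus N_{j-1}) \ge \dim(N_{j+1} \ominus N_j) \qfor 1 \le j < q .
\]
Infinite dimensions are allowed.
Let $\beta(\N)$ be the supremum of the lengths of waves in $\N$.

\begin{thm}[{\cite[Theorem~7.4]{DJ}}] \label{T:main}
Let $\N$ be a nest on a separable, infinite dimensional Hilbert space.
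The following are equivalent:
\begin{enumerate}
\item $\rtsr(\T(\N)) = 2$.
\item $\rtsr(\T(\N)) < \infty$.
\item $\beta(\N) < \infty$ and every atom of $\N$ is finite dimensional.
\end{enumerate}
\end{thm}

The proof in \cite{DJ}, which is the only one we know of, first reduces to
nests of order type $\omega$.
It relies on completing rows to invertible matrices, on a formula for the
stable rank of a split extension, and on quantitative forms of both.
Relatively monotone subnests and subnests of finite index then lead back to
\cite[Theorem~2.1]{DLMR}, which treats atoms of rapidly growing dimension.

We replace all of this by one induction.
Cut the nest each time its dimension more than doubles.
A wave inside one of the resulting blocks can be lengthened by putting $\{0\}$
in front of it, provided that it avoids the top of the block.
So the blocks are simpler than the nest (Lemma~\ref{L:blocks}).
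Each block, apart from a possible last one, is also larger than all the
earlier blocks together.
This leaves enough room in the kernel of the diagonal part of a row to
cancel the part above the diagonal (Proposition~\ref{P:extend}).
For the converse, Pythagoras' theorem gives the required estimate, and a
bisection argument applies it to all nests at once.

Several ideas come from the earlier papers.
The invariant $\beta$, the use of dimension-free bounds on right inverses,
and the plan of inducting on the length of waves are from \cite{DJ}.
So are Lemma~\ref{L:well ordered} and the row used in Lemma~\ref{L:lower}.
The rank count in Proposition~\ref{P:extend} descends from
\cite[Theorem~2.1]{DLMR}, and the final correction of the right inverse
parallels a step in \cite[Theorem~3.1]{DJ}.
Waves of integers are the descending waves of Brown, Erd\H{o}s and
Freedman \cite{BEF}, and we make no claim to the combinatorial idea of
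studying them in dyadic blocks.
No result from these papers is assumed.

Here is our notation; \cite{D} is a general reference.
All Hilbert spaces are separable.
A nest $\N$ on $\H \ne \{0\}$ is a chain of closed subspaces that contains
$\{0\}$ and $\H$ and is closed under intersections and closed spans.
The algebra $\T(\N)$ consists of the operators leaving every member of $\N$ invariant.
For $M<M'$ in $\N$, the \textit{interval} $E = M' \ominus M$ carries the nest
\[ \N_E = \{ N \ominus M : N \in \N,\ M \le N \le M' \} , \]
and $E$ is an \textit{atom} if $\N_E = \{\{0\},E\}$.
Compression to $E$ is a unital homomorphism of $\T(\N)$ onto $\T(\N_E)$,
and it does not increase the norm of a row or a column.
An element of $\T(\N_E)$, extended by zero, lies in $\T(\N)$.
The projection onto a subspace $G$ is $P_G$.
We use the same symbol for a projection on $\H$ and for its ampliation to $\H^{(n)}$.

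\section{Right inverses} \label{S:inverse}

In this section we pass from a right inverse for the block diagonal part
of a row to a right inverse for a nearby row.
We need one standard fact about matrices.

\begin{lem} \label{L:matrix}
Let $K$ and $G$ be Hilbert spaces with $\dim G \le \dim K < \infty$.
Given $T \in \B(K,G)$ and $t>0$, there are $X \in \B(K,G)$ and $S \in \B(G,K)$ with
\[ \|X\| \le t, \qquad \|S\| \le t^{-1} \qand (T+X)S = I_G . \]
\end{lem}

\begin{proof}
Since $\dim G \le \dim K$, the partial isometry in the polar decomposition
$T = |T^*|U$ can be extended so that $UU^* = I_G$.
Take $X = tU$ and $S = U^*(|T^*|+tI)^{-1}$.
\end{proof}

\begin{defn}
A \textit{doubling sequence} in $\N$ is a finite or infinite sequence
$\{0\} = M_0 < M_1 < \cdots$ of finite dimensional members of $\N$ with
$\dim M_j \ge 2 \dim M_{j-1}$ for each $j\ge1$.
Let $M_\infty$ be its closed span.
Its \textit{blocks} are the intervals $F_j = M_j \ominus M_{j-1}$, together
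with $F_\infty = \H \ominus M_\infty$ if this is non-zero.
\end{defn}

No condition is placed on the size of $F_\infty$.
The space $\H$ is the direct sum of the blocks.
Call an operator \textit{diagonal} if it leaves each block invariant,
and \textit{strict} if it maps each block $M' \ominus M$ into $M$.
These words apply to rows, columns and matrices entry by entry.
The product of a strict operator and a diagonal one, in either order, is strict.
Every member of $\N$ other than $\H$ lies between the endpoints of some block.
Hence all strict operators belong to $\T(\N)$, and a diagonal operator belongs
to $\T(\N)$ exactly when its restriction to each block $F$ belongs to $\T(\N_F)$.

\begin{prop} \label{P:extend}
Fix a doubling sequence in $\N$, and let $0 < t \le 1 \le c$.
Suppose that $D \in \R_2(\T(\N))$ and $C_0 \in \C_2(\T(\N))$ are diagonal,
with $DC_0 = I$ and $\|C_0\| \le c$.
Let $J \in \R_2(\T(\N))$ be strict, with $\|J\| \le 2$.
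Then there are $R' \in \R_2(\T(\N))$ and $C \in \C_2(\T(\N))$ such that
\[ \|R' - (D+J)\| \le 2t, \qquad R'C = I \qand \|C\| \le 13c^2/t . \]
\end{prop}

\begin{proof}
For each block $F_j$ with $j<\infty$, consider two subspaces of $F_j^{(2)}$:
\[
 K_j = \ker \big( D|_{F_j^{(2)}} \big) \qand
 G_j = F_j^{(2)} \ominus \ker \big( J|_{F_j^{(2)}} \big) .
\]
Since $J$ maps $F_j^{(2)}$ into $M_{j-1}$ and $D$ maps it into $F_j$,
\[ \dim G_j \le \dim M_{j-1} \le \dim F_j \le \dim K_j . \]
Lemma~\ref{L:matrix}, applied to $P_{G_j}|_{K_j}$, gives
$X_j \colon K_j \to G_j$ and $S_j \colon G_j \to K_j$ with
$(P_{G_j} + X_j)S_j = I_{G_j}$.
Define diagonal operators on $\H^{(2)}$, vanishing on $F_\infty^{(2)}$, by
\[ X = \sum_j X_j P_{K_j} \qand Z = \sum_j S_j P_{G_j} . \]
Then $\|X\| \le t$, $\|Z\| \le t^{-1}$ and $DZ=0$.
Put
\[ R' = D + J(I+X) . \]
As $JX$ is strict, $R'$ belongs to $\R_2(\T(\N))$, and it lies within $2t$ of $D+J$.

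On $F_j^{(2)}$ we have $J = JP_{G_j}$, and therefore
\[ R'Z = J(P_{G_j}+X_j)S_jP_{G_j} = JP_{G_j} = J \quad\text{on } F_j^{(2)} . \]
Write $P = P_{M_\infty}$ and $W = (I+X)C_0$. We now have
\[ R'Z = JP \qand R'C_0 = I + JW . \]
The column $W$ is diagonal, so $PW=WP$.
Thus the diagonal column $Y = (C_0 - ZW)P$ satisfies
\[ R'Y = (I + JW - JPW)P = P . \]
The entries of $Y$ need not lie in $\T(\N)$.
However $YJW$ is strict, and so
\[ C = C_0 - YJW \]
does belong to $\C_2(\T(\N))$.
The range of a strict operator is contained in $M_\infty$, so $PJ=J$.
Hence $R'C = I + JW - PJW = I$.

Finally, $\|W\| \le 2c$ and $\|Y\| \le c + 2c/t \le 3c/t$.
This gives $\|C\| \le c + 12c^2/t \le 13c^2/t$.
\end{proof}

\section{Upper bounds} \label{S:upper}

We now find a doubling sequence whose blocks have shorter waves than the whole nest.
The first lemma is contained in \cite[Lemma~7.2]{DJ}, and we repeat the argument.

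\begin{lem} \label{L:well ordered}
If $\beta(\N) < \infty$, then $\N$ is well ordered.
\end{lem}

\begin{proof}
Suppose that $L_0 > L_1 > \cdots$ in $\N$.
If infinitely many of the intervals $L_k \ominus L_{k+1}$ are infinite
dimensional, pass to a subsequence for which they all are.
If not, pass to a subsequence for which their dimensions are finite and increase with $k$.
Either way, $L_q < \dots < L_0$ is a wave for every $q$.
\end{proof}

It is convenient to induct on a slight variant of $\beta$.

\begin{defn}
Let $\gamma(\N)$ be the supremum of the lengths $q\ge0$ of waves
$N_0 < \dots < N_q$ with $N_q \ne \H$.
\end{defn}

Clearly $\gamma(\N) \le \beta(\N) \le \gamma(\N)+1$,
and $\gamma(\N) = 0$ exactly when $\N = \{\{0\},\H\}$.

\begin{lem} \label{L:blocks}
Suppose that the atoms of $\N$ are finite dimensional and that
$\gamma(\N) \le q$, where $1 \le q < \infty$.
Then $\N$ has a doubling sequence such that $\gamma(\N_F) \le q-1$ for every block $F$.
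\end{lem}

\begin{proof}
By Lemma~\ref{L:well ordered}, $\N$ is well ordered.
Start with $M_0 = \{0\}$.
Let $M_j$ be the least member of $\N$ with $\dim M_j > 2\dim M_{j-1}$,
and stop if there is none.
The members below $M_j$ have bounded dimension, so they are finite in number.
Thus $M_j$ exceeds the largest of them by an atom, and is finite dimensional.

The first block $F_1 = M_1$ is an atom, so $\gamma(\N_{F_1}) = 0$.
Any other block $F = M' \ominus M$ has $M \ne \{0\}$, and
\[
 \dim(N \ominus M) \le \dim M \quad\text{for all $N \in \N$ with } M \le N < M' .
\]
For $F_j$, this is the minimality of $M_j$.
For $F_\infty$, either the sequence stopped and $\dim \H \le 2\dim M_\infty$,
or it did not and $\dim M_\infty = \infty$.

Now let $M \le N_0 < \dots < N_r < M'$, where $N_0 < \dots < N_r$ is a wave and $r \ge 1$.
Then
\[ \dim (N_1 \ominus N_0) \le \dim M \le \dim N_0 . \]
So $\{0\} < N_0 < \dots < N_r$ is a wave in $\N$ that does not reach $\H$.
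Hence $r+1 \le q$.
\end{proof}

\begin{thm} \label{T:upper}
Let $0<t\le1$, and define $c_0 = 1/t$ and $c_q = 13c_{q-1}^2/t$ for $q\ge1$.
Suppose that the atoms of $\N$ are finite dimensional and that $\gamma(\N) \le q<\infty$.
Then for every $R \in \R_2(\T(\N))$ with $\|R\| \le 1$, there are
$R' \in \R_2(\T(\N))$ and $C \in \C_2(\T(\N))$ such that
\[ \|R'-R\| \le (2q+1)t, \qquad R'C = I \qand \|C\| \le c_q . \]
In particular, $\rtsr(\T(\N)) \le 2$.
\end{thm}

\begin{proof}
We induct on $q$.
If $q=0$, then $\H$ is a finite dimensional atom and $\T(\N) = \B(\H)$.
So Lemma~\ref{L:matrix} applies with $K = \H^{(2)}$ and $G = \H$.

Let $q\ge1$, and take the doubling sequence of Lemma~\ref{L:blocks}.
Let $D$ be the direct sum of the compressions of $R$ to the blocks.
Then $\|D\| \le 1$, and $J = R-D$ is strict with $\|J\| \le 2$.
Apply the induction hypothesis on each block and form direct sums.
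This yields diagonal elements $D' \in \R_2(\T(\N))$ and $C_0 \in \C_2(\T(\N))$ with
\[ \|D'-D\| \le (2q-1)t, \qquad D'C_0 = I \qand \|C_0\| \le c_{q-1} . \]
Proposition~\ref{P:extend}, applied to $D'$ and $J$, provides $R'$ and $C$.

The last assertion follows by scaling, since $t$ can be taken arbitrarily small.
\end{proof}

\section{Lower bounds} \label{S:lower}

A long wave forces right inverses to be large near a certain shift.
The row below is the one used in \cite[Lemma~5.3 and Theorem~5.4]{DJ}.
We estimate the tails of a single vector instead of the entries of a matrix.

\begin{lem} \label{L:lower}
Let $n,p \ge 1$, and suppose that $\beta(\N) \ge 1 + n + \dots + n^{p-1}$.
Then there is a row $A \in \R_n(\T(\N))$ with $\|A\| \le 1$ and the following property.
If $t>0$, and $B \in \R_n(\T(\N))$ and $C \in \C_n(\T(\N))$ satisfy
$\|B-A\| \le t$ and $BC=I$, then $\|C\| \ge t^{-p}$.
\end{lem}

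\begin{proof}
Take a wave of length $1 + n + \dots + n^{p-1}$, and merge its intervals,
in order, into groups of $n^{p-1}, \dots, n, 1$.
This gives a chain $N_0 < \dots < N_p$ whose intervals
$E_j = N_j \ominus N_{j-1}$ satisfy $\dim E_j \ge n \dim E_{j+1}$.
Let $A$ map $E_{j+1}^{(n)}$ isometrically into $E_j$ for $1 \le j < p$,
and vanish on the orthogonal complement of these spaces.
Then $A \in \R_n(\T(\N))$.

Let $Q_j$ be the projection onto $N_p \ominus N_j$, for $0 \le j \le p$.
Choose a unit vector $y \in E_p$ and put $x = Cy$.
Then $x \in N_p^{(n)}$ and $Bx=y$.
For $0 \le j<p$ we have $Q_jy=y$ and $Q_jA = AQ_{j+1}$.
Since $B-A$ maps $N_j^{(n)}$ into $N_j$, it follows that
\[ y - AQ_{j+1}x = Q_j(B-A)x = Q_j(B-A)Q_jx . \]
Now $y$ is orthogonal to the range of $A$, and $A$ is isometric on the range of $Q_{j+1}$.
Therefore
\[ 1 + \|Q_{j+1}x\|^2 \le t^2 \|Q_jx\|^2 \qfor 0 \le j < p . \]
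Thus $\|Q_{p-1}x\| \ge t^{-1}$ and $\|Q_jx\| \ge t^{-1}\|Q_{j+1}x\|$.
So $\|C\| \ge \|Q_0x\| \ge t^{-p}$.
\end{proof}

To combine these rows for all $p$, we need waves that do not overlap.

\begin{lem} \label{L:disjoint}
Suppose that $\beta(\N) = \infty$, and let $m_1,m_2,\dots$ be positive integers.
Then $\N$ has pairwise orthogonal intervals $H_1,H_2,\dots$ with
$\beta(\N_{H_p}) \ge m_p$ for all $p$.
\end{lem}

\begin{proof}
Let $L$ be the middle term of a wave of length $2m_1$.
Both $\N_L$ and $\N_{L^\perp}$ contain waves of length $m_1$.
Cutting any wave at $L$ destroys at most one of its intervals, so
\[ \beta(\N) \le \beta(\N_L) + \beta(\N_{L^\perp}) + 1 . \]
Hence $\beta$ is infinite on at least one of $L$ and $L^\perp$.
Call the other one $H_1$, and repeat the construction inside $H_1^\perp$ with $m_2$, and so on.
\end{proof}

\begin{thm} \label{T:lower}
Suppose that $\beta(\N) = \infty$, or that $\N$ has an infinite dimensional atom.
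Then for each $n \ge 1$ there is a row $A \in \R_n(\T(\N))$ at distance at
least $1$ from every right invertible row.
In particular, $\rtsr(\T(\N)) = \infty$.
\end{thm}

\begin{proof}
Suppose first that $\beta(\N) = \infty$.
Apply Lemma~\ref{L:disjoint} with $m_p = 1+n+\dots+n^{p-1}$,
and let $A_p \in \R_n(\T(\N_{H_p}))$ be given by Lemma~\ref{L:lower}.
Let $A$ be the direct sum of the $A_p$, extended by zero.
If $\|B-A\| \le t<1$ and $BC=I$, then compressing to $H_p$ shows that
$\|C\| \ge t^{-p}$ for every $p$. This is impossible.

For an infinite dimensional atom $E$, we use a proper isometry, as in \cite{R,DLMR}.
Let $A$ map $E^{(n)}$ isometrically into $E$, with range orthogonal to a unit
vector $y \in E$, and extend $A$ by zero.
Suppose that $\|B-A\|<1$ and $BC=I$.
After compressing to $E$, the vector $x = Cy$ satisfies
\[ 1 + \|x\|^2 = \|y-Ax\|^2 = \|(B-A)x\|^2 \le \|x\|^2 , \]
which is again impossible.
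\end{proof}

\section{The stable rank of a nest algebra} \label{S:main}

It only remains to exclude the value $1$.
This is the one place where $\H$ must be infinite dimensional.

\begin{proof}[Proof of Theorem~\ref{T:main}]
That (i) implies (ii) is trivial, and (ii) implies (iii) by Theorem~\ref{T:lower}.
Assume (iii). Then $\rtsr(\T(\N)) \le 2$ by Theorem~\ref{T:upper}.

By Lemma~\ref{L:well ordered}, the nest begins with an infinite sequence
$\{0\} = N_0 < N_1 < \cdots$ of finite dimensional subspaces.
Let $L$ be their closed span, and choose unit vectors $e_k \in N_k \ominus N_{k-1}$.
Define $S \in \T(\N)$ by $Se_1=0$ and $Se_{k+1} = e_k$, with $S=I$ on the
orthogonal complement of the $e_k$.
Then $SS^*=I$, and $L$ reduces $S$.

Suppose that $B,C \in \T(\N)$ satisfy $\|B-S\|<1$ and $BC=I$.
Then $CB=I$ on each finite dimensional space $N_k$, and hence on $L$.
So $B|_L$ is invertible.
As $\|BS^*-I\|<1$, the operator $BS^*|_L$ is invertible too.
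Therefore $S^*|_L$ is invertible, although $e_1$ is orthogonal to its range.
This contradiction shows that $\rtsr(\T(\N)) \ne 1$, and (i) follows.
\end{proof}

We also recover \cite[Corollary~7.5]{DJ}, whose last assertion goes back to
\cite[Corollary~2.5]{DLMR}.

\begin{cor}
Let $\N$ be a nest on a separable, infinite dimensional Hilbert space.
Then each of $\rtsr(\T(\N))$ and $\ltsr(\T(\N))$ is $2$ or $\infty$,
and at least one of them is $\infty$.
\end{cor}

\begin{proof}
Let $\N^\perp = \{N^\perp : N \in \N\}$.
Taking adjoints gives $\ltsr(\T(\N)) = \rtsr(\T(\N^\perp))$,
so the first assertion follows from Theorem~\ref{T:main}.
If both ranks were finite, then $\N$ and $\N^\perp$ would both be well ordered,
by Theorem~\ref{T:main} and Lemma~\ref{L:well ordered}.
Then $\N$ would be a finite nest with finite dimensional atoms,
and $\H$ would be finite dimensional.
\end{proof}

\end{document}
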